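# A short Lyapunov proof of the optimal energy decay for the one-dimensional wave–heat system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batty, Paunonen and Seifert proved that the energy of every classical solution of a one-dimensional coupled wave–heat system is $o(t^{-4})$, and that this rate is optimal. We prove the decay by differentiating one explicit functional, and the optimality by writing down one approximate eigenfunction. The proof uses no resolvent estimate, no spectral analysis and no Tauberian theorem. It gives explicit constants and the stronger conclusion $\int_0^\infty t^3E(t)\,dt<\infty$.

## 1. Introduction

Consider the system

$$
\begin{cases}
u_{tt}=u_{\xi\xi}\ \text{ on }(-1,0), & w_t=w_{\xi\xi}\ \text{ on }(0,1),\\
u_\xi(-1,t)=0, & w(1,t)=0,\\
u_t(0,t)=w(0,t), & u_\xi(0,t)=w_\xi(0,t).
\end{cases}\tag{1}
$$

Functions are complex-valued, and $\|\cdot\|$ is the $L^2$ norm on the relevant interval. Primes denote derivatives in $\xi$, and dots denote derivatives in $t$.

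As in [BPS], let $X=H^1(-1,0)\times L^2(-1,0)\times L^2(0,1)$ and $A(u,v,w)=(v,u'',w'')$, with

$$
D(A)=\{(u,v,w)\in H^2\times H^1\times H^2:\ u'(-1)=w(1)=0,\ v(0)=w(0),\ u'(0)=w'(0)\}.
$$

A *classical solution* is a solution of (1) for which $(u,u_t,w)$ belongs to $C^1([0,\infty);X)$ and takes values in $D(A)$. For initial data $x=(u_0,v_0,w_0)\in D(A)$, the energy of the solution and the size of the data are

$$
E_x(t)=\tfrac12\big(\|u_\xi(t)\|^2+\|u_t(t)\|^2+\|w(t)\|^2\big),
$$

$$
N(x)=\tfrac12\big(\|u_0'\|^2+\|v_0\|^2+\|w_0\|^2+\|u_0''\|^2+\|v_0'\|^2+\|w_0''\|^2\big).
$$

**Theorem.** *Every $x\in D(A)$ is the initial value of a unique classical solution, and the following hold.*

**(a) Decay.** *For every $x\in D(A)$ we have $E_x(t)=o(t^{-4})$ as $t\to\infty$. More precisely,*

$$
\int_0^\infty\Big(1+\frac t{50}\Big)^3E_x(t)\,dt\le 12\,N(x),
\qquad
E_x(t)\le\frac32\Big(1+\frac t{50}\Big)^{-4}N(x).
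$$

**(b) Optimality.** *For every $t\ge1$ there is $x\in D(A)$ with $N(x)=1$ and $E_x(t)\ge 140^{-2}\,t^{-4}$. For every positive function $r$ with $r(t)=o(t^{-4})$ there is $x\in D(A)$ with $\limsup_{t\to\infty}E_x(t)/r(t)=\infty$.*

### Previous proofs

The rate $o(t^{-4})$ for (1) and its optimality are the main result of Batty, Paunonen and Seifert [BPS, Theorem 4.2 and Remark 4.3(a)]. The proofs of the sharp rate that I know follow three routes.

1. Zhang and Zuazua [ZZ1, ZZ2] first found the rate, with a Dirichlet condition at $\xi=-1$. They use detailed spectral asymptotics and a Riesz basis of generalised eigenvectors.
2. In [BPS] the resolvent is computed explicitly and shown to be $O(|s|^{1/2})$ on the imaginary axis. Decay then follows from the Borichev–Tomilov theorem [BT]. Optimality comes from locating eigenvalues with Rouché's theorem and applying a result of Batty and Duyckaerts [BD].
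3. Paunonen [P] reduces the decay estimate to a lower bound for the transfer function of the heat equation. This is the shortest earlier argument I know. It rests on an abstract resolvent theorem for passive regular linear systems, on exponential stability of the boundary-damped string, and on [BT]. Nicaise, Paunonen and Seifert [NPS] develop a related theory for boundary nodes.

Degenerate variants have also been treated in the frequency domain [T, HYZ]. Time-domain arguments were used in higher dimensions in [RZZ, ZZ3], where they give slower rates.

### What is new

The contribution is the proof. Section 3 replaces both the resolvent estimate and the Borichev–Tomilov theorem by integration by parts and the Cauchy–Schwarz inequality. Section 4 replaces the location of eigenvalues by a direct substitution. The only general results needed are the Lumer–Phillips theorem, for the existence of solutions, and the uniform boundedness principle, for the last sentence of (b).

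The key observation is the following. Up to a time derivative, the wave energy is controlled by the temperature and the heat flux at the interface. The flux $w_\xi(0,t)$ is controlled by $\|w_\xi\|$ and $\|w_{\xi\xi\xi}\|$. The squares of *both* these norms are exact time derivatives, because they are the dissipation rates of the solution and of its time derivative. Letting the interpolation parameter between them grow linearly in time produces a Lyapunov functional with the sharp weight $t^4$.

The integral bound in (a) is stronger than the conclusion of [BPS]. For example, it excludes $E_x(t)\sim t^{-4}/\log t$. The same proof also handles merely measurable heat conductivities (Section 5).

The separate ingredients are classical. Perturbing the energy by the multiplier $(1+\xi)u_\xi$ is standard in boundary stabilisation; see Komornik and Zuazua [KZ]. The use of higher-order energies for weakly damped systems goes back to Russell [R]. Functionals with polynomial weights in time are familiar from parabolic and kinetic theory; see for example Hérau [Hé].

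## 2. Existence of solutions

We work with $p=u_\xi$ instead of $u$, which removes the constant stationary solutions. On $H=L^2(-1,0)\times L^2(-1,0)\times L^2(0,1)$ define $B(p,v,w)=(v',p',w'')$, with the dense domain

$$
D(B)=\{(p,v,w)\in H^1\times H^1\times H^2:\ p(-1)=w(1)=0,\ v(0)=w(0),\ p(0)=w'(0)\}.
$$

Write $\|z\|_B^2=\|z\|^2+\|Bz\|^2$. For $z=(p,v,w)\in D(B)$, integration by parts gives

$$
\operatorname{Re}\langle Bz,z\rangle=\operatorname{Re}\big(p(0)\overline{v(0)}-w'(0)\overline{w(0)}\big)-\|w'\|^2=-\|w'\|^2.\tag{2}
$$

For $(f,g,h)\in H$, the equation $Bz=(f,g,h)$ has exactly one solution, found by successive integration:

$$
p(\xi)=\int_{-1}^\xi g,\qquad w'(\xi)=p(0)+\int_0^\xi h,\qquad w(\xi)=-\int_\xi^1w',\qquad v(\xi)=w(0)-\int_\xi^0f.
$$

Thus $B^{-1}$ is bounded. Hence $B$ is closed and $\lambda-B$ is onto for small $\lambda>0$.

The Lumer–Phillips theorem [EN, Theorem II.3.15] says that a densely defined operator with $\operatorname{Re}\langle Bz,z\rangle\le0$, such that $\lambda-B$ is onto for some $\lambda>0$, generates a strongly continuous semigroup of contractions $S(t)$. So for $z_0\in D(B)$, the function $z(t)=S(t)z_0$ is the unique $C^1$ solution of $\dot z=Bz$, $z(0)=z_0$, with values in $D(B)$, and $\dot z(t)=S(t)Bz_0$. Also, $D(B^2)=B^{-1}D(B)$ is dense in $D(B)=B^{-1}H$ for the norm $\|\cdot\|_B$.

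The map $J(u,v,w)=(u',v,w)$ sends $D(A)$ onto $D(B)$ and satisfies $JA=BJ$. A classical solution with initial value $x$ must therefore be given by

$$
(p,v,w)(t)=S(t)Jx,\qquad u(t)=u_0+\int_0^tv(\sigma)\,d\sigma .
$$

Conversely, these formulas define a classical solution, because $v$ is continuous in $H^1$ and $p_t=v_\xi$ gives $u_\xi=p$. In this notation,

$$
E_x(t)=\tfrac12\|S(t)Jx\|^2,\qquad N(x)=\tfrac12\|Jx\|_B^2.\tag{3}
$$

## 3. Proof of decay

We need one standard trace inequality.

**Lemma.** *For $f\in H^2(0,1)$ and $\tau\ge1$,*

$$
\tfrac12|f(0)|^2\le4\tau\|f\|^2+\tau^{-3}\|f''\|^2.
$$

*Proof.* Two integrations by parts show that

$$
f(0)=\int_0^1(4-6\xi)f\,d\xi+\int_0^1\xi(1-\xi)^2f''\,d\xi.
$$

By Cauchy–Schwarz, $|f(0)|\le2\|f\|+\|f''\|$, which gives the case $\tau=1$. Now apply this case to $\xi\mapsto f(\xi/\tau)$. ∎

*Proof of (a).* Assume first that $Jx\in D(B^2)$, and let $z(t)=(p,v,w)(t)=S(t)Jx$. Put

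$$
E=\tfrac12\|z\|^2,\qquad F=\tfrac12\|\dot z\|^2,\qquad M=\operatorname{Re}\int_{-1}^0(1+\xi)\,p\,\bar v\,d\xi .
$$

Then $|M|\le E$ and $E(0)+F(0)=N(x)$.

Both $z$ and $\dot z$ are $C^1$ solutions with values in $D(B)$. In particular $w_{\xi\xi}=w_t\in H^2(0,1)$. Applying (2) to $z$ and to $\dot z$ gives

$$
\dot E=-\|w_\xi\|^2,\qquad \dot F=-\|w_{t\xi}\|^2=-\|w_{\xi\xi\xi}\|^2.\tag{4}
$$

Since $p_t=v_\xi$ and $v_t=p_\xi$,

$$
\dot M=\frac12\int_{-1}^0(1+\xi)\big(|p|^2+|v|^2\big)_\xi\,d\xi
=\frac{|p(0,t)|^2+|v(0,t)|^2}2-\frac{\|p\|^2+\|v\|^2}2 .
$$

By the coupling conditions, this says

$$
E+\dot M=\tfrac12\|w\|^2+\tfrac12|w(0,t)|^2+\tfrac12|w_\xi(0,t)|^2 .
$$

As $w(1,t)=0$, we have $\sup_\xi|w|\le\|w_\xi\|$. So the first two terms on the right sum to at most $\|w_\xi\|^2$. We bound the third by the Lemma with $f=w_\xi$. In view of (4), the result is

$$
E+\dot M\le-5\tau\dot E-\tau^{-3}\dot F\qquad\text{for all }t\ge0\text{ and }\tau\ge1.\tag{5}
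$$

Now take $\tau=1+t/50$ and define

$$
\boxed{\,L=5\tau^4E+\tau^3M+F.\,}
$$

Since $|M|\le E$, we have $L\ge4\tau^4E$ and $L(0)\le6N(x)$. By (5),

$$
\begin{aligned}
\dot L&=\tau^3\big(5\tau\dot E+\dot M+\tau^{-3}\dot F\big)+\tfrac1{50}\big(20\tau^3E+3\tau^2M\big)\\
&\le-\tau^3E+\tfrac{23}{50}\tau^3E\le-\tfrac12\tau^3E .
\end{aligned}
$$

Integrating, we obtain for every $T\ge0$

$$
4\Big(1+\frac T{50}\Big)^4E_x(T)+\frac12\int_0^T\Big(1+\frac t{50}\Big)^3E_x(t)\,dt\le6N(x).\tag{6}
$$

For fixed $T$, both sides of (6) are continuous functions of $Jx$ in the norm $\|\cdot\|_B$, by (3). By density, (6) holds for every $x\in D(A)$. This proves the two bounds in (a).

Finally, $E_x$ is non-increasing, so

$$
t^4E_x(t)\le16\int_{t/2}^t\sigma^3E_x(\sigma)\,d\sigma\longrightarrow0\qquad(t\to\infty).\qquad∎
$$

## 4. Proof of optimality

Let $z\in D(B)$ and $s\in\mathbb R$. The derivative of $t\mapsto e^{-ist}S(t)z$ is $e^{-ist}S(t)(Bz-isz)$, which has norm at most $\|Bz-isz\|$. This gives the standard inequality (compare [BD])

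$$
\|z\|\le\|S(t)z\|+t\,\|Bz-isz\|.\tag{7}
$$

*Proof of (b).* Fix $t\ge1$ and choose $s\in[64t^2,68t^2]$ with $\cos s=0$. Put

$$
k=(1+i)\sqrt{s/2},\qquad c=-\frac{\tanh k}{k}.
$$

Then $k^2=is$. Since $|e^{-2k}|\le\frac13$, we have $|\tanh k|\le2$, and so $|c|\le2s^{-1/2}\le1/(4t)$. Define $z=(p,v,w)$ by

$$
\begin{aligned}
p(\xi)&=\cos s\xi+ic(1+\xi)\sin s\xi,\\
v(\xi)&=i\sin s\xi+c(1+\xi)\cos s\xi,\\
w(\xi)&=\frac{\sinh (k(\xi-1))}{k\cosh k}.
\end{aligned}
$$

We have $p(-1)=w(1)=0$, $v(0)=w(0)=c$ and $p(0)=w'(0)=1$, so $z\in D(B)$. The triangle inequality gives $\|z\|\ge1-|c|\ge\frac12$. Differentiating,

$$
Bz-isz=c\,(\cos s\xi,\ i\sin s\xi,\ 0),\qquad\text{so}\qquad \|Bz-isz\|=|c|\le\frac{\|z\|}{2t}.\tag{8}
$$

By (7) and (8), $\|S(t)z\|\ge\frac12\|z\|$. By (8) again, $\|z\|_B\le(s+\frac32)\|z\|\le70t^2\|z\|$. Therefore

$$
\|S(t)z\|\ge\frac{\|z\|_B}{140\,t^2}.\tag{9}
$$

Since $J$ maps $D(A)$ onto $D(B)$, the first assertion of (b) follows from (3) after normalising $z$.

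Now let $r$ be positive with $r(t)=o(t^{-4})$. By (9), the norms of the operators $r(n)^{-1/2}S(n)$, from the Banach space $(D(B),\|\cdot\|_B)$ to $H$, tend to infinity as $n\to\infty$. By the uniform boundedness principle there is $x\in D(A)$ for which $r(n)^{-1/2}\|S(n)Jx\|$ is unbounded. Hence $\limsup_{t\to\infty}E_x(t)/r(t)=\infty$. ∎

This completes the proof of the Theorem.

## 5. Complements

Nothing here is needed for the Theorem. The first three items recover further estimates of [BPS], and the fourth is an extension.

### Smoother data

By (a), there is an absolute constant $C$ such that

$$
\|S(t)z\|\le Ct^{-2}\big(\|z\|+\|Bz\|\big)\qquad(t>0,\ z\in D(B)).\tag{10}
$$

Applying this to $S(t)z$ gives $\|S(2t)z\|\le Ct^{-2}(\|S(t)z\|+\|S(t)Bz\|)$. By induction from (a), $\|S(t)z\|=o(t^{-2m})$ for $z\in D(B^m)$. Hence $E_x(t)=o(t^{-4m})$ for $x\in D(A^m)$ and every $m\ge1$.

### The sharp resolvent bound

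The main technical estimate of [BPS] is now a corollary. Let $z\in D(B)$, $s\in\mathbb R$ and $y=(is-B)z$. Insert (10) into (7), use $\|Bz\|\le|s|\|z\|+\|y\|$, and take $t^2=2C(1+|s|)$. This yields

$$
\|z\|\le(1+2t)\|y\|.
$$

The operator $B^{-1}$ is compact, since it maps $H$ boundedly into $H^1\times H^1\times H^2$. By the Fredholm alternative, $is-B$ is invertible, and $\|(is-B)^{-1}\|=O(|s|^{1/2})$ as $|s|\to\infty$. The vectors of Section 4 show that $\|(is-B)^{-1}\|\ge\frac14s^{1/2}$ when $s\ge64$ and $\cos s=0$.

Both bounds pass to $A$, up to constants. Indeed, for $s\ne0$ the equation $(is-A)(u,v,w)=(f,g,h)$ is uniquely solved by

$$
(p,v,w)=(is-B)^{-1}(f',g,h),\qquad u=\frac{v+f}{is},
$$

and then $u'=p$.

### The Dirichlet case

Suppose that $u(-1,t)=0$ replaces $u_\xi(-1,t)=0$. In $D(A)$ we then require $u(-1)=v(-1)=0$ instead of $u'(-1)=0$. In $D(B)$ we require $v(-1)=0$ instead of $p(-1)=0$.

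Identity (2) still holds. To solve $Bz=(f,g,h)$, first set $v=\int_{-1}^\xi f$, then solve $w''=h$ with $w(0)=v(0)$ and $w(1)=0$, and finally set $p=w'(0)-\int_\xi^0g$. Section 3 is unchanged. In Section 4, choose $s$ with $\sin s=0$. The Theorem therefore holds with the same constants.

### Rough conductivity

Let $a\in L^\infty(0,1)$ satisfy $\operatorname{Re}a\ge a_0>0$. Replace the heat equation by $w_t=q_\xi$, where $q=aw_\xi$, and the flux condition by $u_\xi(0,t)=q(0,t)$. For such coefficients, in the Dirichlet case, Heymoß [H] obtains $E_x(t)=O(t^{-1})$ as part of a theory valid in all dimensions. Our argument gives

$$
\int_0^\infty t^3E_x(t)\,dt<\infty,\qquad\text{and hence}\qquad E_x(t)=o(t^{-4}),
$$

for all classical solutions, with either boundary condition at $-1$.

To see this, let $B(p,v,w)=(v',p',q')$ with $q=aw'$. The domain consists of the triples with $p,v,w,q\in H^1$ that satisfy the boundary and coupling conditions. Identity (2) becomes $\operatorname{Re}\langle Bz,z\rangle\le-a_0\|w'\|^2$.

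The operator $B$ is inverted by integration as before, with $q=q(0)+\int_0^\xi h$ and $w=-\int_\xi^1q/a$. In the Neumann case $q(0)=p(0)$ is known. In the Dirichlet case $q(0)$ is determined by $w(0)=v(0)$, since $\operatorname{Re}\int_0^1a^{-1}>0$. So Section 2 applies.

For data in $D(B^2)$ we have $q_\xi=w_t\in H^1$. Thus $q\in H^2$ and $q_{\xi\xi}=w_{t\xi}$. Applying the Lemma to $f=q$, we get in place of (5)

$$
E+\dot M\le-K\tau\dot E-K\tau^{-3}\dot F,\qquad K=\frac{1+4\|a\|_\infty^2}{a_0}\ge4 .
$$

Take $\tau=1+t/(8K+6)$ and $L=K\tau^4E+\tau^3M+KF\ge0$. Then

$$
\dot L\le-\tau^3E+\frac{4K+3}{8K+6}\,\tau^3E=-\tfrac12\tau^3E .
$$

Integration, density and monotonicity finish the proof as in Section 3.
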